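\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\prp}[1]{\textsf{#1}}
\newcommand{\K}{\cls{K}}
\newcommand{\Q}{\cls{Q}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\emd}{\hookrightarrow}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{Amalgamation in Hereditary Classes of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a class of lattices that is closed under sublattices and has the amalgamation property either consists of distributive lattices or satisfies no nontrivial lattice identity. This removes closure under products and homomorphic images from the theorems of Gr\"atzer--J\'onsson--Lakser and Day--Je\v{z}ek. It follows that exactly three countable homogeneous lattices satisfy a nontrivial identity and, in particular, that every homogeneous modular lattice is distributive. Likewise, exactly two quasivarieties of lattices with the amalgamation property satisfy a nontrivial identity. In contrast to the case of varieties, we also obtain continuum-many quasivarieties of lattices with the amalgamation property, as well as continuum-many countable homogeneous lattices that are locally finite.
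\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Lattices were among the first structures for which amalgamation was studied. J\'onsson proved in \cite{Jon56} that the variety $\cls{L}$ of all lattices has the amalgamation property, and the same is true of the variety $\cls{D}$ of distributive lattices and of the trivial variety $\cls{T}$ (see \cite{Gra11}). Whether there are any others was a prominent problem of lattice theory, and it was solved in two stages. Gr\"atzer, J\'onsson, and Lakser ruled out the nondistributive modular varieties in \cite{GJL73}, and Day and Je\v{z}ek ruled out the proper nonmodular ones in \cite{DJ84}. Call an identity \emph{nontrivial} if it fails in some lattice. These two theorems then say that every variety $\K$ of lattices obeys the following dichotomy:
\begin{equation}
  \tag{\prp{DJ}}\label{eq:DJ}
  \parbox{\dimexpr\linewidth-6em}{\strut
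  If $\K$ has the amalgamation property, then either every member of $\K$ is distributive or $\K$ satisfies no nontrivial identity.\strut}
\end{equation}

Amalgamation is just as important for classes that are not varieties. A lattice is called \emph{homogeneous} when it satisfies the following condition:
\begin{equation}
  \tag{\prp{H}}\label{eq:H}
  \parbox{\dimexpr\linewidth-6em}{\strut
  Every isomorphism between finitely generated sublattices extends to an automorphism.\strut}
\end{equation}
By Fra\"iss\'e's theorem, a countable homogeneous lattice is determined by its class of finitely generated sublattices, and this class has the amalgamation property. It need not be closed under products or homomorphic images. The countable homogeneous posets were classified by Schmerl \cite{Sch79}, and homogeneous semilattices were treated by Droste, Kuske, and Truss \cite{DKT99}. For lattices, there are four familiar examples: the one-element lattice, the rational chain, the generic distributive lattice (see \cite{DM00}), and the Fra\"iss\'e limit of all finite lattices. Abogatma and Truss \cite{AT15} showed that there are uncountably many examples once infinite finitely generated sublattices are allowed, and they discussed which homogeneous lattices can be distributive or modular.

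To the best of our knowledge, the following questions have remained open. Can a nondistributive homogeneous lattice be modular? Can it satisfy any nontrivial identity at all? Are there locally finite examples beyond the four just named? The theorems of \cite{GJL73,DJ84} do not answer the first two, since there is no general principle that passes amalgamation from a class to the variety it generates.

We answer all three questions, taking our method from Fussner and Krawczyk \cite{FK25}. They classify the quasivarieties of Sugihara algebras with the amalgamation property through \emph{closure lemmas} that make no appeal to homomorphic images or congruence extension. The decisive lemmas there amalgamate an algebra with a second copy of itself, over a small subalgebra that is embedded in two different ways, and then compute what every such amalgam contains. We apply the same device to lattices. The additional obstacle is that direct products, on which the argument of \cite{DJ84} is built, are unavailable too. We overcome it by amalgamating only over lattices with at most fourteen elements, and by replacing embeddings of large finite lattices with approximate ones.

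Our results are as follows. After the preliminaries of Section~\ref{sec:prelim}, we show in Theorem~\ref{thm:continuum} that there are continuum-many quasivarieties of lattices with the amalgamation property. Thus the list $\cls{T},\cls{D},\cls{L}$ does not survive beyond varieties. Our main result, Theorem~\ref{thm:main}, is that the dichotomy \eqref{eq:DJ} does: It holds for every class closed under isomorphisms and finite sublattices, even if amalgamation is assumed only over finite lattices. The proof does not use the theorems of \cite{GJL73,DJ84}, which are special cases. In Section~\ref{sec:homogeneous}, we deduce that exactly three countable homogeneous lattices satisfy a nontrivial identity (Theorem~\ref{thm:three}) and that continuum-many are locally finite (Theorem~\ref{thm:locally finite}).

\section{Algebraic preliminaries and the basics of homogeneity}
\label{sec:prelim}

We refer to \cite{Gra11} for lattice theory and to \cite{Hod93} for model theory.

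\subsection{Lattices and amalgamation}

Lattices are nonempty algebras in the signature $\{\meet,\join\}$, so embeddings need not preserve bounds. We write $\m{2}$ and $\m{3}$ for the two- and three-element chains, $\m{N}_5$ for the pentagon, and $\m{M}_3$ for the diamond. A \emph{square} is a copy of $\m{2}^2$, and a \emph{cube} is a copy of $\m{2}^3$.

A \emph{span} in a class $\K$ is a pair of embeddings $\langle f\colon\m{A}\emd\m{B},g\colon\m{A}\emd\m{C}\rangle$ between members of $\K$. An \emph{amalgam} of it in $\K$ is a pair of embeddings $\langle f'\colon\m{B}\emd\m{D},g'\colon\m{C}\emd\m{D}\rangle$ with $\m{D}\in\K$ and $f'f=g'g$. We say that $\K$ has the \emph{amalgamation property} (\prp{AP}) if all spans in $\K$ have amalgams in $\K$, and the \emph{\prp{AP} over finite lattices} if this is so whenever $\m{A}$ is finite. We call $\K$ \emph{hereditary} if it is closed under isomorphisms and contains all finite sublattices of its members.

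The next lemma combines Frink's embedding theorem with the coordinatization theorem of projective geometry.

\begin{lemma}[{\cite{Fri46}; see \cite[Chapter~V]{Gra11}}]\label{lem:frink}
Every complemented modular lattice embeds in a direct product of subspace lattices of irreducible projective geometries. Each such subspace lattice of length at least $4$ is isomorphic to the lattice of subspaces of a vector space over a division ring.
\end{lemma}

\subsection{Existentially homogeneous lattices}

It is convenient to carry out all self-amalgamations at once. Call a lattice $\m{L}$ \emph{$\exists$-homogeneous} if, for every isomorphism $f\colon\m{A}\to\m{A}'$ between finite sublattices of $\m{L}$, every tuple $\bar a$ from $A$, and every existential formula $\phi$,
\[
\m{L}\models\phi(\bar a)\quad\text{implies}\quad\m{L}\models\phi(f\bar a).
\]
In other words, a finite system of equations and inequations that is solvable in $\m{L}$ remains solvable when its parameters are moved by $f$. We call this \emph{transfer along $f$}. Homogeneous lattices are clearly $\exists$-homogeneous.

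\begin{lemma}\label{lem:ec}
Let $\K$ be a hereditary class with the \prp{AP} over finite lattices. Then every member of $\K$ embeds in an $\exists$-homogeneous lattice that satisfies all universal sentences true in $\K$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the universal theory of $\K$. Each member of $\K$ embeds in an existentially closed model $\m{L}$ of $\Sigma$ (see \cite[Section~8.2]{Hod93}). Let $f\colon\m{A}\to\m{A}'$ be as above, let $\bar a$ enumerate $A$, and suppose $\m{L}\models\phi(\bar a)$ with $\phi$ existential. It suffices to show that $\phi(f\bar a)$ is consistent with $\Sigma$ and the diagram of $\m{L}$.

Let $\delta(f\bar a,\bar b)$ be the conjunction of a finite part of this diagram, and let $\theta(\bar x)$ be a quantifier-free formula saying that $\bar a\mapsto\bar x$ is an embedding of $\m{A}$. The existential sentences $\exists\bar x\bar y\,(\theta\meet\delta)$ and $\exists\bar x\,(\theta\meet\phi)$ hold in $\m{L}$. Their negations are therefore not in $\Sigma$, so they hold in some $\m{B}\in\K$ and $\m{C}\in\K$, respectively. The witnesses give a span $\langle\m{A}\emd\m{B},\m{A}\emd\m{C}\rangle$ in $\K$, and any amalgam of it satisfies $\exists\bar x\bar y\,(\delta\meet\phi)$. The claim follows by compactness.
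\end{proof}

We use the following facts frequently, often without reference.

\begin{lemma}\label{lem:basic}
Let $\m{L}$ be an $\exists$-homogeneous lattice that is not a chain.
\begin{enumerate}
\item If $a<b$, then there are $c,c',c''$ such that $c>a=c\meet b$, $c'<b=c'\join a$, and $a<c''<b$.
\item $\m{L}$ is relatively complemented.
\item $\m{3}\times\m{2}$ embeds in $\m{L}$.
\item If $\m{L}$ is not modular and $x,y$ are incomparable, then there are $x^-,x^+$ such that
\begin{gather*}
x\meet y<x^-<x<x^+<x\join y,\\
x^-\join y=x\join y,\qquad x^+\meet y=x\meet y.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow by transfer from the two- and three-element subchains of a square, and (4) follows by transfer from the two squares in a pentagon. For (3), take incomparable $a,b$ and use (1) to find $a'>a$ with $a'\meet(a\join b)=a$. The chains $a\meet b<a<a'$ and $b<a\join b<a'\join b$ then form a copy of $\m{3}\times\m{2}$.
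\end{proof}

For $s\leq t$, we say that $p$ is \emph{transversal} to $[s,t]$ if $p>s$ and $p\meet t=s$. To \emph{shrink} such a $p$ is to replace it by some $q$ with $s<q\leq p$. Shrinking preserves transversality, and it preserves each equation $(c\join p)\meet t=c$ with $c\in[s,t]$. If the lattice is relatively complemented and $p\nleq t$, then $p\join s$ lies above an element transversal to $[s,t]$, namely any complement of $(p\join s)\meet t$ in $[s,p\join s]$.

Finally, let $\m{T}$ be a finite sublattice with least element $s$ and greatest element $t$. We say that $p$ is \emph{parallel} to $\m{T}$ if $p>s$ and, for all $x,y\in T$,
\[
(x\join p)\meet t=x\quad\text{and}\quad(x\join p)\meet(y\join p)=(x\meet y)\join p.
\]
In this case, $(x,0)\mapsto x$ and $(x,1)\mapsto x\join p$ define an embedding of $\m{T}\times\m{2}$.

\section{Amalgamation in classes of lattices}
\label{sec:main}

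We first exhibit many quasivarieties with the \prp{AP}. The rest of the section establishes \eqref{eq:DJ} for hereditary classes. One closure lemma disposes of the modular case. In the nonmodular case, a sequence of closure lemmas will allow us to refute each nontrivial identity.

For a prime $q$, let $\m{P}_q$ be the lattice of subspaces of $\mathbb{F}_q^4$, which is a finite simple lattice. We refer to its elements of dimension $1$, $2$, and $3$ as points, lines, and planes. A \emph{frame} is a set of five points, no four of which are coplanar.

\begin{lemma}\label{lem:geometry}
Let $q,r\geq 11$ be primes.
\begin{enumerate}
\item No proper sublattice of $\m{P}_q$ contains at least half of the lines.
\item If $\m{P}_q$ embeds in $\m{P}_r$, then $q=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the classical argument that every frame generates $\m{P}_q$. Choose a basis in which the frame is $\spn{e_1},\ldots,\spn{e_4},\spn{e_1+\cdots+e_4}$, and let $\m{R}$ be the sublattice it generates. For distinct $i,j,k,l$, it contains
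\begin{align*}
\spn{e_i+e_j}&=\spn{e_i,e_j}\cap\spn{e_1+\cdots+e_4,e_k,e_l},\\
\spn{e_j-e_k}&=\spn{e_j,e_k}\cap\spn{e_i+e_j,e_i+e_k}.
\end{align*}
A point $\spn{v}$ with $v_i=1$ is the intersection of the three planes $\spn{e_i+v_je_j,e_k,e_l}$, $j\neq i$. Hence, if $\spn{e_i+\lambda e_j}\in R$, then $R$ contains $\spn{e_i+\lambda e_j+e_k}$, and so also
\[
\spn{e_i+(\lambda+1)e_j}=\spn{e_i,e_j}\cap\spn{e_i+\lambda e_j+e_k,e_j-e_k}.
\]
As $q$ is prime, $R$ contains all $\spn{e_i+\lambda e_j}$ and thus all points, so $\m{R}=\m{P}_q$.

For (1), put $N=q^2+q+1$. There are $qN+1$ points, each point lies on $N$ lines, and each plane has $N$ points. Let a sublattice $\m{R}$ contain at least half of the lines, and let $\epsilon$ be the proportion of points that belong to $R$. On average a point lies on at least $N/2$ lines from $R$, and a point outside $R$ lies on at most one. Thus $\epsilon N+1\geq N/2$, which gives $\epsilon>4/11\geq 4/q$. The points of $R$ are therefore not covered by any four planes. So $R$ contains four independent points, together with a fifth that lies outside the four planes they determine. These form a frame.

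For (2), both lattices have length $4$, so an embedding preserves dimension and carries a frame to a frame. It is therefore surjective.
\end{proof}

The proof of the next theorem combines Day's doubling construction \cite{Day70} with Henson's idea of omitting members of an antichain \cite{Hen72}. For a set $\Pi$ of primes that are at least $11$, let $\Q_\Pi$ be the class of lattices in which no $\m{P}_q$ with $q\in\Pi$ embeds.

\begin{theorem}\label{thm:continuum}
Each $\Q_\Pi$ is a quasivariety with the \prp{AP}, and its class of finite members also has the \prp{AP}. Distinct sets $\Pi$ give distinct classes of finite members. In particular, there are continuum-many quasivarieties of lattices with the \prp{AP}.
\end{theorem}

\begin{proof}
Since each $\m{P}_q$ is finite and simple, $\Q_\Pi$ is a universal class that is closed under products and contains the one-element lattice. It is thus a quasivariety. By Lemma~\ref{lem:geometry}(2), for primes $r\geq 11$ we have $\m{P}_r\in\Q_\Pi$ exactly when $r\notin\Pi$.

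Given a span $\langle\m{A}\emd\m{B},\m{A}\emd\m{C}\rangle$ in $\Q_\Pi$, take an amalgam $\m{D}$ in $\cls{L}$ and regard $\m{B},\m{C}$ as sublattices of it. If $\m{B}$ and $\m{C}$ are finite, we may take $\m{D}$ finite by passing to the join-subsemilattice generated by $B\cup C\cup\{\bigwedge(B\cup C)\}$. Form $\m{D}'$ by replacing each element of $D-(B\cup C)$ with a two-element chain and ordering the result lexicographically. If two elements of $D'$ lie over incomparable $d,d'\in D$, then their join is the least element over $d\join d'$, and their meet is the greatest element over $d\meet d'$. Thus $\m{D}'$ is a lattice and is again an amalgam. Moreover, an element of $D'$ that is both a join and a meet of incomparable elements must belong to $B\cup C$.

Suppose that $\m{P}_q$ is a sublattice of $\m{D}'$ for some $q\in\Pi$. Every line is a join of two points and a meet of two planes, so one of $B$ and $C$ contains at least half of the lines. By Lemma~\ref{lem:geometry}(1) it contains all of $P_q$, a contradiction. Hence $\m{D}'\in\Q_\Pi$.
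\end{proof}

We turn to the closure lemmas. As in \cite{GJL73}, the modular case is handled by passing to projective geometry. The contradiction then comes from a self-amalgam along a transposition, in the manner of \cite{FK25}.

\begin{lemma}\label{lem:modular}
Every $\exists$-homogeneous modular lattice is distributive.
\end{lemma}

\begin{proof}
Suppose that $\m{L}$ is $\exists$-homogeneous, modular, and contains $\m{M}_3$. By transfer, every square in $\m{L}$ extends to a diamond. Fix $o<t$ and let $\m{L}_0=[o,t]$. By Lemma~\ref{lem:basic}, this is a complemented modular lattice of infinite length. It is also simple. Indeed, a congruence identifying $x<y$ identifies $o$ with a complement $a>o$ of $x$ in $[o,y]$, and either $a=t$ or $a$ belongs to a diamond with bounds $o,t$. By Lemma~\ref{lem:frink}, after passing to a subquotient, we may regard $\m{L}_0$ as a lattice of subspaces of a vector space $V$, with $o=\{0\}$ and $t=V$.

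For independent subspaces $a,b$ and a linear isomorphism $\phi\colon a\to b$, put $\Gamma(\phi)=\{v-\phi v\mid v\in a\}$. These are exactly the common complements of $a$ and $b$ in $a+b$, and $\Gamma(\phi^{-1})=\Gamma(\phi)$. Two of them, $\Gamma(\phi)$ and $\Gamma(\phi')$, are complementary in $a+b$ if $\phi-\phi'$ is an isomorphism. If $a,b,c$ are independent and $\psi\colon b\to c$ is an isomorphism, then
\begin{equation}\label{eq:compose}
\Gamma(\psi\phi)=(\Gamma(\phi)+\Gamma(\psi))\cap(a+c).
\end{equation}

Taking relative complements along a chain, choose independent nonzero $a_1,\ldots,a_9\in L_0$. As squares extend to diamonds, there are isomorphisms $\iota_k\colon a_1\to a_k$, $k\geq2$, with $\Gamma(\iota_k)\in L_0$. Let $\iota_1$ be the identity. By \eqref{eq:compose}, $g_{kl}=\Gamma(\iota_l\iota_k^{-1})$ belongs to $L_0$ for all $k\neq l$. Put
\[
a=a_1+a_2+a_3,\quad b=a_4+a_5+a_6,\quad c=a_7+a_8+a_9,
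\]
and identify each of these with $a_1^3$ by means of the $\iota_k$. Let $\kappa\colon a\to b$ and $\gamma\colon b\to c$ be the resulting identifications. Define $u\colon a\to a$ by $u(v_1,v_2,v_3)=(v_3,v_1+v_3,v_2)$. Then $u^3=u+1$, so $u(u-1)(u+1)=1$ and each of $u$, $u-1$, $u+1$ is invertible. The following subspaces belong to $L_0$:
\begin{align*}
g&=\Gamma(\gamma)=g_{47}+g_{58}+g_{69},\\
x&=\Gamma(\kappa)=g_{14}+g_{25}+g_{36},\\
y&=\Gamma(\kappa u)=g_{15}+g_{26}+\big((g_{34}+a_5)\cap(g_{35}+a_4)\big).
\end{align*}
Consider the lattice polynomial
\[
D_{c,g}(X,Y)=\big(X+((Y+g)\cap(a+c))\big)\cap(b+c).
\]
By \eqref{eq:compose}, for all isomorphisms $\phi,\psi\colon a\to b$,
\begin{equation}\label{eq:ratio}
D_{c,g}(\Gamma(\phi),\Gamma(\psi))=\Gamma(\gamma\psi\phi^{-1}).
\end{equation}
In particular, $\Gamma(\gamma\kappa u\kappa^{-1})\in L_0$. Composing first with $\kappa u$ and then with $\gamma^{-1}$ shows that $z=\Gamma(\kappa u^2)$ belongs to $L_0$. Moreover, $D_{c,g}(x,y)=D_{c,g}(y,z)$.

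The subspaces $a,b,x,y,z$ are pairwise complementary in $a+b$. Hence $\{o,a,b,x,y,z,a+b,t\}$ is a sublattice, and exchanging $y$ and $z$ is an automorphism of it. Transfer along this automorphism gives $c',g'\in L_0$ such that $c'\cap(a+b)=o$, the subspace $g'$ is a common complement of $b$ and $c'$ in $b+c'$, and $D_{c',g'}(x,z)=D_{c',g'}(z,y)$. Applying \eqref{eq:ratio} with $c',g'$ in place of $c,g$ yields $u^2=u^{-1}$. But then $u=u^3-1=0$, which is impossible since $u$ is invertible and $a\neq o$.
\end{proof}

From here until Proposition~\ref{prop:nonmodular}, $\m{L}$ denotes a fixed $\exists$-homogeneous lattice that is \emph{not} modular. The next lemma uses Hall--Dilworth gluing \cite{HD44} to embed a finite lattice in $\m{L}$ in a second way.

\begin{lemma}\label{lem:gluing}
Let $\m{A}$ be a finite sublattice of $\m{L}$ with least element $s$. Let $t,p\in A$ be such that $A$ is the disjoint union of $T=\{a\in A\mid a\leq t\}$ and $U=\{a\in A\mid a\geq p\}$, and suppose that $\m{T}\times\m{2}$ embeds in $\m{L}$. Then there is $q\leq p$ that is parallel to $\m{T}$ and satisfies
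\[
(x\join q)\meet a=(x\meet a)\join q\quad\text{for all }x\in T,\ a\in U.
\]
\end{lemma}

\begin{proof}
By transfer, $\m{T}$ is the upper layer of a copy of $\m{T}\times\m{2}$. That is, there is an embedding $x\mapsto x^\circ$ of $\m{T}$ in $\m{L}$ with $s^\circ<s$, $x^\circ\join s=x$, and $x\meet t^\circ=x^\circ$. Define $f(x)=x^\circ$ for $x\in T$ and $f(a)=a$ for $a\in U$. Then $f$ is injective and, for $x\in T$ and $a\in U$,
\[
x^\circ\join a=x^\circ\join s\join a=x\join a,\qquad
x^\circ\meet a=x\meet a\meet t^\circ=(x\meet a)^\circ.
\]
So $f$ is an embedding of $\m{A}$. Relative to $f[A]$, the element $s$ has all the properties required of $q$: It lies below $p$, it is parallel to $f[T]$, and $(x^\circ\join s)\meet a=x\meet a=(x^\circ\meet a)\join s$. Transfer along $f^{-1}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $p$ be transversal to $[s,t]$.
\begin{enumerate}
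\item If $s\leq c\leq t$, then $p$ can be shrunk so that $(c\join p)\meet t=c$.
\item If $s<c\leq t$, then $(c'\join p)\meet t=c'$ for some $c'$ with $s<c'\leq c$.
\item If $x,y$ are incomparable, $e=x\meet y\geq s$, and $x\join y=t$, then $p$ can be shrunk so that it is parallel to $\{s,e,x,y,t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), put $c^*=(c\join p)\meet t$. There is nothing to prove if $c^*=c$. Otherwise, $A=\{s,c,c^*,p,c\join p\}$ is a pentagon. Lemma~\ref{lem:gluing}, applied with $T=\{s,c,c^*\}$, gives $s<q\leq p$ with $(c\join q)\meet c^*=c$. Since $(c\join q)\meet t\leq c^*$, this proves (1). Applied with $T=\{s,p\}$, it gives $s<c'\leq c$ with $(p\join c')\meet c^*=c'$. Since $(p\join c')\meet t\leq c^*$, this proves (2).

For (3), let $T=\{s,e,x,y,t\}$. By (1), we may assume that $(c\join p)\meet t=c$ for all $c\in T$. Put $w=(x\join p)\meet(y\join p)$. Then $w\meet t=e$, $x\join w=x\join p$, and $y\join w=y\join p$. It follows that
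\[
A=T\cup\{p,\ e\join p,\ w,\ x\join p,\ y\join p,\ t\join p\}
\]
is a sublattice, and that $w$ is parallel to $\{e,x,y,t\}$. If $s=e$, this shows that $\m{T}\times\m{2}$ embeds in $\m{L}$. If $s<e$, choose $r<w$ with $r\join e=w$. Then $r\meet t=r\meet e<e$ and $r$ is parallel to $\{r\meet e,e,x,y,t\}$, so again $\m{T}\times\m{2}$ embeds in $\m{L}$. Now apply Lemma~\ref{lem:gluing} to $A$.
\end{proof}

The next two lemmas decrease an element $b$ in such a way that joining with a given element $p$ restores it, while joining with another element $w$ has limited effect.

\begin{lemma}\label{lem:separate}
If $b\nleq w$ and $p\nleq b\join w$, then there is $b'$ such that
\[
b\meet w\leq b'\leq b\leq p\join b'\quad\text{and}\quad b\nleq w\join b'.
\]
\end{lemma}

\begin{proof}
Put $s=b\meet w$ and $t=b\join w$. Since we require $b'\geq s$, we may replace $p$ by any element below $p\join s$. So assume that $p$ is transversal to $[s,t]$. If $b$ and $w$ are incomparable, assume also, by Lemma~\ref{lem:shrink}(3), that $b,w,p$ are the atoms of a cube. By Lemma~\ref{lem:basic}(4), there is $c$ with $s<c<b\leq p\join c$. If $w<b$, then $w=s$ and we may take $b'=c$.

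Otherwise, $w$ is transversal to $[s,b\join p]$. By Lemma~\ref{lem:shrink}(1) and (3), it can be shrunk to an element $w'$ that satisfies $(c\join w')\meet(b\join p)=c$ and is parallel to $\{s,b,p,b\join p\}$. Then $b\nleq w'\join c$, and $b,w',p$ are the atoms of a cube. Transfer along the isomorphism of cubes that fixes $b,p$ and sends $w'$ to $w$.
\end{proof}

\begin{lemma}\label{lem:meets}
If $b\leq z$ and $p\nleq w\join z$, then there is $b'$ such that
\[
b'\leq b\leq p\join b'\quad\text{and}\quad(w\join b')\meet z\leq(w\meet z)\join b.
\]
\end{lemma}

\begin{proof}
Replacing $z$ by $(w\join b)\meet z$ changes neither $w\meet z$ nor $(w\join b')\meet z$ for $b'\leq b$, so assume $z\leq w\join b$. Put
\[
s=w\meet b,\quad e=w\meet z,\quad d=e\join b,\quad t=w\join b.
\]
If $d=z$, take $b'=b$. Otherwise $d<z$, so $\{e,d,z,w,t\}$ is a pentagon and $T=\{s,b,e,d,z,w,t\}$ is a sublattice. Either $s=e$ and $b=d$, or $\{s,b,e,d\}$ is a square. We will find $b'\geq s$, so we may again assume that $p$ is transversal to $[s,t]$, and we may shrink it freely.

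We first make $p$ parallel to $\m{T}$. By Lemma~\ref{lem:shrink}(1), assume that $(c\join p)\meet t=c$ for all $c\in T$. Assume also that $(b\join p)\meet(e\join p)=p$. This is automatic if $s=e$, and is otherwise arranged by Lemma~\ref{lem:shrink}(3). Using that item once more, choose $q\leq p$ parallel to $\{s,e,z,w,t\}$, and put $r=(b\join q)\meet(e\join q)$. Then $q\leq r\leq p$, and $c\join r=c\join q$ whenever $c\geq b$ or $c\geq e$. Therefore
\[
(w\join r)\meet(z\join r)=e\join r\quad\text{and}\quad(b\join r)\meet(e\join r)=r.
\]
These imply $(w\join r)\meet(d\join r)=e\join r$ and $(w\join r)\meet(b\join r)=r$. All incomparable pairs of $T$ have now been checked, so $r$ is parallel to $\m{T}$. Replace $p$ by $r$.

By Lemma~\ref{lem:separate}, there is $c$ with $s\leq c\leq b\leq p\join c$ and $b\nleq w\join c$. We next find $z_1$ such that
\[
d<z_1\leq z\quad\text{and}\quad(w\join c)\meet z_1\leq d.
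\]
Put $y=(w\join c)\meet z$, and note that $y\ngeq d$. If $y\leq d$, take $z_1=z$. Otherwise $y$ and $d$ are incomparable, and Lemma~\ref{lem:basic}(4) gives $d<z_1<d\join y\leq z$ with $z_1\meet y=d\meet y$, as required.

Since $d\join p$ is transversal to $[d,t]$, Lemma~\ref{lem:shrink}(2) gives $d<z_2\leq z_1$ with $(z_2\join p)\meet t=z_2$. Let $T'$ be obtained from $T$ by replacing $z$ with $z_2$. Then $\m{T}'$ is a sublattice isomorphic to $\m{T}$. Since $d<z_2\leq z$, we have $(w\join p)\meet(z_2\join p)=e\join p$, and so $p$ is parallel to $\m{T}'$ too. Hence the sublattices generated by $T'\cup\{p\}$ and $T\cup\{p\}$ are finite, and there is an isomorphism between them that fixes $s,b,d,w,p$ and sends $z_2$ to $z$. We have
\[
s\leq c\leq b\leq p\join c\quad\text{and}\quad(w\join c)\meet z_2\leq d,
\]
so transfer along this isomorphism produces $b'$.
\end{proof}

We now use these local statements to reach lattices of unbounded size. The following notion is modeled on the maps $\alpha$ and $\beta$ in McKenzie's theory of bounded homomorphisms \cite{McK72,FJN95}. A \emph{$k$-approximation} of a finite lattice $\m{S}$ consists of order-preserving maps $\beta\leq\alpha_0\leq\cdots\leq\alpha_k$ from $S$ to $L$ such that, for all $x,y\in S$:
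\begin{enumerate}
\item[(A1)] $\beta(x\join y)=\beta(x)\join\beta(y)$.
\item[(A2)] $\alpha_i(x)\meet\alpha_i(y)\leq\alpha_{i+1}(x\meet y)$ for all $i<k$.
\item[(A3)] If $\beta(x)\leq\alpha_k(y)$, then $x\leq y$.
\end{enumerate}
We call $\m{S}$ \emph{approximable} if it has a $k$-approximation for every $k$.

\begin{lemma}\label{lem:identities}
An approximable lattice satisfies every identity true in $\m{L}$.
\end{lemma}

\begin{proof}
Fix a $k$-approximation of $\m{S}$ and a tuple $\bar a$ from $S$. If a term $\rho$ has $i\leq k$ occurrences of $\meet$, then induction on $\rho$ gives
\[
\beta(\rho^{\m{S}}(\bar a))\leq\rho^{\m{L}}(\beta\bar a)\leq\alpha_i(\rho^{\m{S}}(\bar a)).
\]
So, if $\sigma\leq\tau$ holds in $\m{L}$ and $k$ is large enough, then $\beta(\sigma^{\m{S}}(\bar a))\leq\alpha_k(\tau^{\m{S}}(\bar a))$. Now apply (A3).
\end{proof}

\begin{lemma}\label{lem:boolean}
Each $\m{2}^n$ is approximable.
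\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\geq 1$, we find $s$ and $a_1,\ldots,a_n>s$ such that $a_i\nleq c_i$ for all $i$, where $c_i=s\join\bigvee_{j\neq i}a_j$. For $n=1$, take any $s<a_1$. Given such elements, put $t=a_1\join\cdots\join a_n$ and choose $a_{n+1}$ transversal to $[s,t]$. By Lemma~\ref{lem:shrink}(1), we may assume that $(c_i\join a_{n+1})\meet t=c_i$ for all $i\leq n$. Then $a_i\nleq c_i\join a_{n+1}$ and $a_{n+1}\nleq t$, which completes the induction.

For $X\subseteq\{1,\ldots,n\}$, put $\beta(X)=s\join\bigvee_{j\in X}a_j$ and, for every $i$, put $\alpha_i(X)=t\meet\bigwedge_{j\notin X}c_j$. These maps satisfy (A1)--(A3).
\end{proof}

Let $\m{S}$ be a finite lattice with least element $\bot$, and let $I$ be a nonempty downset of $\m{S}$. We write $\m{S}(I)$ for the subposet $(I\times\{0\})\cup(S\times\{1\})$ of $\m{S}\times\m{2}$. It is closed under meets and contains the greatest element, so it is a lattice. This construction is a variant of Day's doubling.

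\begin{lemma}\label{lem:lifting}
If $\m{S}\times\m{2}$ is approximable, then so is $\m{S}(I)$ for every nonempty downset $I$.
\end{lemma}

\begin{proof}
We have $\m{S}(S)=\m{S}\times\m{2}$. It thus suffices to show that if $\m{S}(I)$ is approximable, $m\neq\bot$ is maximal in $I$, and $I'=I-\{m\}$, then $\m{S}(I')$ is approximable. Given a $(k+1)$-approximation $\beta,\alpha_0,\ldots,\alpha_{k+1}$ of $\m{S}(I)$, we construct a $k$-approximation of $\m{S}(I')$.

Put $j=\beta(\bot,1)$ and $p=\beta(m,0)$. Then $j\leq\alpha_i(x,1)$ for all $x\in S$ and all $i$. By (A3), $j\nleq\alpha_{k+1}(\bot,0)$, and $p\nleq\alpha_i(x,1)$ for all $x\in I'$ and all $i$. In particular, $p\nleq j\join\alpha_{k+1}(\bot,0)$, so Lemma~\ref{lem:separate} gives $b_{k+1}$ with
\begin{equation}\label{eq:top}
b_{k+1}\leq j\leq p\join b_{k+1}\quad\text{and}\quad j\nleq\alpha_{k+1}(\bot,0)\join b_{k+1}.
\end{equation}

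We now define $b_k\geq\cdots\geq b_0$ in turn. Suppose that $b_{i+1}\leq j$ is given. For $x\in I'$ and $y\in S$, consider $w=\alpha_i(x,0)$ and $z=\alpha_i(x,1)\meet\alpha_i(y,1)$. Then $j\leq z$, and $p\nleq w\join z$ because $w\join z\leq\alpha_i(x,1)$. Starting from $b_{i+1}$, apply Lemma~\ref{lem:meets} successively to each of these finitely many pairs $w,z$, using the output of each application as the next input. An inequality $(w\join b')\meet z\leq(w\meet z)\join b_{i+1}$ persists when $b'$ decreases. So the final output $b_i$ satisfies all of these inequalities, as well as $b_i\leq b_{i+1}\leq p\join b_i$. Using $w\join b_i\leq\alpha_i(x,1)$ and (A2), we obtain
\begin{equation}\label{eq:step}
(\alpha_i(x,0)\join b_i)\meet\alpha_i(y,1)\leq\alpha_{i+1}(x\meet y,0)\join b_{i+1}
\end{equation}
for all $x\in I'$ and $y\in S$. Note also that $j\leq p\join b_0$.

For $v\in S(I')$ and $i\leq k+1$, put $\beta'(v)=\beta(v)\join b_0$ and $\alpha_i'(v)=\alpha_i(v)\join b_i$. These maps are order-preserving, $\beta'\leq\alpha_0'\leq\cdots\leq\alpha_{k+1}'$, and $\alpha_i'(x,1)=\alpha_i(x,1)$. We claim that $\beta',\alpha_0',\ldots,\alpha_k'$ is a $k$-approximation.

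For (A1), the join of two elements in $\m{S}(I')$ agrees with their join in $\m{S}(I)$ unless the latter is $(m,0)$. In that case the former is $(m,1)$, and
\[
\beta'(m,1)=p\join j\join b_0=p\join b_0=\beta(m,0)\join b_0,
\]
as required.

Condition (A2) holds even for $i=k$. If both elements have second coordinate $1$, it is inherited from the given approximation. Otherwise, it follows from \eqref{eq:step} and the inequality $\alpha_i'(y,0)\leq\alpha_i(y,1)$ for $y\in I'$.

For (A3), suppose $\beta'(x,\epsilon)\leq\alpha_k'(y,\epsilon')$. Then $\beta(x,\epsilon)\leq\alpha_k(y,1)$, so $x\leq y$. If $\epsilon=1$ and $\epsilon'=0$, then
\[
j\leq\alpha_k'(y,0)\meet\alpha_k'(\bot,1)\leq\alpha_{k+1}'(\bot,0),
\]
contrary to \eqref{eq:top}. Hence $(x,\epsilon)\leq(y,\epsilon')$.
\end{proof}

It remains to see that this construction yields enough lattices. That fact is a form of Day's theorem \cite{Day77}, and the next proof includes a direct verification.

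\begin{proposition}\label{prop:nonmodular}
A nonmodular $\exists$-homogeneous lattice $\m{L}$ satisfies no nontrivial identity.
\end{proposition}

\begin{proof}
Suppose that $\sigma\leq\tau$ fails in some lattice. List the subterms of $\sigma$ as $\sigma_1,\ldots,\sigma_r=\sigma$, with each term appearing after its proper subterms. For $0\leq h\leq r$, let $\m{S}_h$ be the lattice of all $X\subseteq\{1,\ldots,h\}$ that are closed under the following rules for $l\leq h$:
\begin{itemize}
\item If $\sigma_l=\sigma_i\join\sigma_j$ and both $i$ and $j$ are in $X$, then $l\in X$.
\item If $\sigma_l=\sigma_i\meet\sigma_j$ and at least one of $i,j$ is in $X$, then $l\in X$.
\end{itemize}
For $h\geq 1$, the members of $\m{S}_{h-1}$ that do not trigger a rule with conclusion $h$ form a nonempty downset $I$, and $\m{S}_h\cong\m{S}_{h-1}(I)$. Consequently,
\[
\m{S}_h\times\m{2}^n\cong(\m{S}_{h-1}\times\m{2}^n)(I\times 2^n).
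\]
Since $\m{S}_0$ is trivial, Lemmas~\ref{lem:boolean} and~\ref{lem:lifting} show by induction on $h$ that $\m{S}_h\times\m{2}^n$ is approximable for all $n$. By Lemma~\ref{lem:identities}, it is enough to refute $\sigma\leq\tau$ in $\m{S}_r$.

For a term $\rho$, let $X_\rho$ be the set of $i$ such that $\sigma_i\leq\rho$ holds in all lattices, and note that $X_\rho\in S_r$. Assign $X_x$ to each variable $x$, and let $[\rho]$ be the resulting value of $\rho$ in $\m{S}_r$. The map $\rho\mapsto X_\rho$ preserves order and meets, so $[\rho]\subseteq X_\rho$ by induction on $\rho$. The two rules give $l\in[\sigma_l]$ by induction on $l$. Thus $r\in[\sigma]$, whereas $r\notin X_\tau\supseteq[\tau]$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\K$ be a nonempty hereditary class of lattices that has the \prp{AP} over finite lattices and satisfies a nontrivial identity. Then every member of $\K$ is distributive. Moreover, the finite members of $\K$ are exactly the one-element lattices, exactly the finite chains, or exactly the finite distributive lattices.
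\end{theorem}

\begin{proof}
Let $\m{C}\in\K$, and embed it in an $\exists$-homogeneous lattice $\m{L}$ as in Lemma~\ref{lem:ec}. Then $\m{L}$ satisfies a nontrivial identity, so it is modular by Proposition~\ref{prop:nonmodular} and distributive by Lemma~\ref{lem:modular}. Hence $\m{C}$ is distributive.

Every finite sublattice of $\m{L}$ belongs to $\K$, since omitting a given finite lattice is a universal condition. If $\m{C}$ is nontrivial, transfer between one-element sublattices shows that $\m{L}$ has no greatest element, so $\K$ contains all finite chains. If $\m{C}$ is not a chain, then $\m{L}$ is also relatively complemented, so it contains every $\m{2}^n$ and hence every finite distributive lattice.
\end{proof}

\begin{corollary}\label{cor:quasivarieties}
The only quasivarieties of lattices with the \prp{AP} that are contained in a proper subvariety of $\cls{L}$ are $\cls{T}$ and $\cls{D}$.
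\end{corollary}

\begin{proof}
Such a quasivariety is contained in $\cls{D}$ by Theorem~\ref{thm:main}. If it is nontrivial, then it contains $\m{2}$, which generates $\cls{D}$ as a quasivariety.
\end{proof}

\section{From amalgamation to homogeneity}
\label{sec:homogeneous}

Recall that the \emph{age} of a lattice is the class of finitely generated lattices that embed in it. A hereditary class of lattices with the \prp{AP} automatically has the joint embedding property, as one may amalgamate over a one-element lattice. For locally finite lattices, Fra\"iss\'e's theorem therefore takes the following form, in which countable includes finite.

\begin{lemma}[{see \cite[Sec.~7.1]{Hod93}}]\label{lem:fraisse}
The age of a homogeneous lattice is hereditary and has the \prp{AP}. Conversely, each nonempty hereditary class of finite lattices with the \prp{AP} is the age of a countable homogeneous lattice, which is unique up to isomorphism.
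\end{lemma}

The next theorem answers the first two questions of the introduction. The distributive examples listed in it are well known; see \cite{DM00,AT15}.

\begin{theorem}\label{thm:three}
Every homogeneous lattice that satisfies a nontrivial identity is distributive. Up to isomorphism, exactly three countable homogeneous lattices satisfy a nontrivial identity. These are:
\begin{enumerate}
\item The one-element lattice.
\item The chain of rational numbers.
\item The Fra\"iss\'e limit of the finite distributive lattices.
\end{enumerate}
Every other countable homogeneous lattice generates the variety of all lattices.
\end{theorem}

\begin{proof}
A lattice satisfies the same identities as its age, so the first claim follows from Lemma~\ref{lem:fraisse} and Theorem~\ref{thm:main}. Distributive lattices are locally finite, and hence the age is then one of the three classes of finite lattices in Theorem~\ref{thm:main}. These are the ages of the three homogeneous lattices listed, and the uniqueness statement in Lemma~\ref{lem:fraisse} finishes the proof.
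\end{proof}

The answer to the third question comes from Theorem~\ref{thm:continuum}.

\begin{theorem}\label{thm:locally finite}
There are continuum-many pairwise nonisomorphic countable homogeneous lattices that are locally finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:continuum} and Lemma~\ref{lem:fraisse}, the finite members of each $\Q_\Pi$ form the age of a countable homogeneous lattice, which is then locally finite. Distinct sets $\Pi$ give distinct ages.
\end{proof}

We close by noting a limitation. Theorem~\ref{thm:main} determines the identities of every hereditary class with the \prp{AP}, but in the nondistributive case it does not determine the finite members. Theorem~\ref{thm:continuum} shows that the lattices $\m{P}_q$, $q\geq 11$, can be omitted, while the proof of Proposition~\ref{prop:nonmodular} produces only approximations of the lattices $\m{S}_h$. We do not know which finite lattices embed in every nondistributive homogeneous lattice, nor even whether all finite Boolean lattices do.

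\end{document}
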